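# Bouncing threads and axioms for μ-calculi with counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kozen's axiomatisation of the modal μ-calculus in the presence of counting and converse modalities. We show that it is incomplete, and that no finite set of valid axiom schemes repairs it. We then prove that one further rule yields a complete system. The same method shows that Kozen's rules are complete, with no further rule, for the hybrid μ-calculus, with or without counting.

## 1 Introduction

The modal μ-calculus adds least and greatest fixed points to modal logic, and contains most of the temporal and dynamic logics used in verification. Kozen [17] proposed to axiomatise it by adding two principles to a modal base: $\mu p.\varphi$ is a prefixed point of $\varphi$, and it implies every other prefixed point (Park's induction rule). Walukiewicz [24] proved this system complete.

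Description logics call for three further features: converse modalities, counting (or graded) modalities, and nominals. The three together are undecidable [7], whereas any two of them give an ExpTime-complete logic [6, 20]. One may expect Kozen's two principles to axiomatise these decidable logics as well. For counting alone they do. Schröder and Venema [21] proved this for flat fragments, and Enqvist, Seifan and Venema [12] for the whole language.

Less is known about the other features. Enqvist [10] treated a class of flat fixed-point logics with converse, and posed the completeness of Kozen's axioms for the two-way and hybrid μ-calculi as a challenge. For nominals, there is an axiomatisation by Tamura [22], which relies on a small model theorem, and a circular system [11]. For converse, there are infinitary and cyclic calculi [1, 2, 16, 19], none of which treats counting. We know of no complete system that combines counting with converse, or counting with nominals.

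This paper axiomatises both combinations. For the first, known as the *full graded μ-calculus*, the expected answer is false.

**Example 1.1.** A connected graph in which every vertex has at most two neighbours cannot have three vertices of degree one. This statement can be written with counting, converse and reachability. The usual argument walks away from one end and never turns back, so its invariant is a property of a *directed edge*. A formula denotes a set of *vertices*, and in the middle of a long path it cannot tell the way forward from the way back. We shall prove that no choice of invariants helps: Kozen's system does not derive the statement.

One step in our repair of the system resembles an idea that Baelde, Doumane, Kuperberg and Saurin [4] developed for circular proofs in linear logic. Their *bouncing threads* may change direction. Such a thread splits into a visible part, which goes one way, and well-bracketed hidden parts. Replacing each hidden part by a *shortcut*, which records only its effect, makes the thread straight again.

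We borrow this vocabulary for a similar decomposition of plays of the evaluation game. On a rooted tree, the available shortcuts are definable by formulas that only look downwards. These formulas serve as invariants for Park's rule, as soon as the logic can tell an opening bracket from a closing one. In a sequent proof the direction is given. In a Kripke model it is not, and our additional rule supplies it.

Summaries of detours also appear in Vardi's treatment of two-way automata [23] and in Walukiewicz's reduction of pushdown games [25], from which we take the form of the game in Section 4. Simulating converse by finitely many instances of its axiom goes back to De Giacomo [8], for PDL. Rules with fresh letters go back to Gabbay [15]. Our independence argument is in the spirit of the non-standard models of Berardi and Tatsuta [5].

*Summary of the contributions.* We prove three results.

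- Kozen's system for the full graded μ-calculus is incomplete. It remains so after adding all valid fixed-point-free formulas and any finite set of valid schemes (Theorem 6.1).
- One additional rule, used once at the end of a derivation, makes it complete (Theorem 5.1).
- With four simple axioms for nominals, Kozen's rules are complete for the hybrid graded μ-calculus. Three of these axioms suffice for the hybrid μ-calculus, which answers Enqvist's question for that logic (Theorem 5.6).

*Organization of the contributions.* Sections 2 and 3 recall the proof systems and the evaluation game. Section 4 introduces bouncing threads and shortcuts for that game. Section 5 proves the completeness theorems, and Section 6 the incompleteness theorem. A routine reduction is deferred to the appendix.

## 2 The formulas and proofs of the graded μ-calculus

We fix an infinite set of letters, and a finite non-empty set $\mathit{Act}$ of actions with an involution $b\mapsto\bar b$ such that $\bar b\neq b$.

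**Definition 2.1.** *Formulas* are given by
$$\varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid \langle b\rangle^n\varphi \mid \mu p.\varphi ,$$
where $n\ge1$ is called a *threshold*, and $p$ occurs only positively in the body of $\mu p.\varphi$.

We use the usual abbreviations. We write $[b]^n\varphi$ for $\neg\langle b\rangle^n\neg\varphi$, omit the threshold $1$, and read $\langle b\rangle^0\varphi$ as $\top$. We set $\Box^*\varphi=\nu x.\,\varphi\wedge\bigwedge_b[b]x$. Substitutions avoid capture.

**Definition 2.2.** A *model* $M$ consists of a set of worlds, a binary relation $R_b$ for each action, and a valuation. It is *two-way* if $R_{\bar b}=R_b^{-1}$ for all $b$. The formula $\langle b\rangle^n\varphi$ holds at a world with at least $n$ $b$-successors satisfying $\varphi$, and $\mu$ denotes the least fixed point. We write $[\![\varphi]\!]^M$ for the set of worlds satisfying $\varphi$.

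A formula is *valid* if it holds everywhere in every two-way model. It is *one-way valid* if it holds everywhere in every model.

**Remark 2.3.** Let $h:M'\to M$ be a map such that $h^{-1}$ preserves the valuation and commutes with the modalities of $\varphi$. Then $[\![\varphi]\!]^{M'}=h^{-1}[\![\varphi]\!]^M$. Indeed, $h^{-1}$ preserves complements and arbitrary unions, hence the ordinal approximants of fixed points. This uses only the monotonicity of the modalities.

**Definition 2.4.** Given a set $\mathit{Ax}$ of formulas, the system $\mathsf K(\mathit{Ax})$ has as axioms all substitution instances of members of $\mathit{Ax}$, and all formulas $\varphi[\mu p.\varphi/p]\to\mu p.\varphi$. Its rules are
$$\frac{\varphi\qquad\varphi\to\psi}{\psi}\qquad\qquad\frac{\varphi}{[b]\varphi}\qquad\qquad\frac{\varphi[\beta/p]\to\beta}{\mu p.\varphi\to\beta}.$$
Let $\mathit{Gr}$ be the set of one-way valid formulas without fixed points; explicit axioms for it go back to Fine [13]. Let $\mathit{Conv}$ consist of the formulas $p\to[b]\langle\bar b\rangle p$. *Kozen's system* is $\mathsf{Koz}=\mathsf K(\mathit{Gr}\cup\mathit{Conv})$.

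In any system containing $\mathit{Gr}$, if $\chi$ is derivable then so is $\Box^*\chi$, by coinduction with invariant $\top$. We use the following result as a black box.

**Theorem 2.5** ([12, 24]). *Every one-way valid formula is derivable in $\mathsf K(\mathit{Gr})$. If all its thresholds are $1$, it has a derivation in which all thresholds are $1$.*

The second statement is Walukiewicz's theorem. The first is stated in [12] for a single action, and Appendix A reduces the general case to that one.

## 3 The evaluation game

**Definition 3.1.** An *automaton* has a finite set $Q$ of states and a priority map $\Omega:Q\to D=\{0,\dots,d\}$. Each state carries an instruction. This is a literal, a disjunction or conjunction of a set of states, or a modal instruction $\langle b\rangle^nq'$ or $[b]^nq'$.

Its *evaluation game* on a model has positions $(q,v)$, of priority $\Omega(q)$.

- At a literal the play stops, and Eve wins iff the literal holds at $v$.
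- Eve resolves disjunctions and Adam resolves conjunctions, staying at $v$.
- At $\langle b\rangle^nq'$, Eve picks $n$ distinct $b$-successors of $v$, Adam picks one of them, say $u$, and the play moves to $(q',u)$. At $[b]^nq'$ the roles are exchanged.

A player who cannot move loses. Eve wins an infinite play iff the largest priority occurring infinitely often is even. The *type* $\mathrm{tp}(v)\subseteq Q$ is the set of states $q$ such that Eve wins from $(q,v)$.

We rely on three standard facts [3, 9, 14, 18].

- **(G1)** Parity games are determined.
- **(G2)** Every formula is equivalent, on all models, to a state of an automaton, and conversely. Both translations introduce no new modalities. In particular, the least solution of a finite positive system of equations is given by formulas.
- **(G3)** Suppose that plays are stopped on reaching a given set of positions, and are awarded to the player who wins from the position reached. Then the winner of each position is unchanged.

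## 4 Bouncing threads and shortcuts

### 4.1 Threads on a tree

**Definition 4.1.** A *tree model* is a two-way model whose worlds form a rooted tree, as follows. Each node $x$ other than the root has a *label* $b\in\mathit{Act}$. There is a $b$-edge from the parent of $x$ to $x$ and a $\bar b$-edge back, and there are no other edges. The root has the label $*$. Three letters $c_0,c_1,c_2$, called *colours*, record the depth modulo $3$.

With indices modulo $3$, we set
$$\langle b{\downarrow}\rangle^n\varphi=\bigvee_i\big(c_i\wedge\langle b\rangle^n(c_{i+1}\wedge\varphi)\big),\qquad \langle b{\uparrow}\rangle^n\varphi=\bigvee_i\big(c_i\wedge\langle b\rangle^n(c_{i-1}\wedge\varphi)\big).$$
In a tree model the first modality counts children, and the second looks at the parent. A formula is *downward* if it is built using only the modalities $\langle b{\downarrow}\rangle^n$.

Fix an automaton. A play on a tree model is a bouncing thread: a move to a child opens a bracket, and the move back closes it.

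**Definition 4.2.** A *detour* from $x$ is a part of a play that starts with a move from $x$ to a child and ends with the first return to $x$. Its *effect* is the pair $(q,m)$, where $q$ is the state on return and $m$ is the largest priority of the positions strictly below $x$. A *contract* is a set $C\subseteq Q\times D$ of effects.

The maximal detours are the hidden parts of a play. What remains is its visible part, which never moves up as long as the play stays in the subtree where it began.

**Definition 4.3.** The *local game* $G(x,q,C)$ is the evaluation game from $(q,x)$, stopped when it moves to the parent of $x$. If this move is made into state $q'$, and $m$ is the largest priority seen before it, Eve wins iff $(q',m)\in C$.

### 4.2 Straightening the game

**Definition 4.4.** The *straight game* has main positions $(q,C,m,x)$, of priority $\Omega(q)$. Literals are treated as in the evaluation game. So are disjunctions and conjunctions, where choosing $q'$ leads to $(q',C,\max(m,\Omega(q')),x)$.

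At a modal instruction with target state $q'$, Eve first announces a contract $C'$. Adam then has two options.

1. He may take a *shortcut* $(q'',m')\in C'$. The play passes through a position of priority $m'$ and continues at $(q'',C,\max(m,m',\Omega(q'')),x)$.
2. He may decline, and the players make the modal move. If it selects a child $y$, the play continues at $(q',C',\Omega(q'),y)$. If it selects the parent, the play stops, and Eve wins iff $(q',m)\in C$.

All other intermediate positions have priority $0$.

**Lemma 4.5.** *Eve wins $G(x,q,C)$ iff she wins the straight game from $(q,C,\Omega(q),x)$.*

*Proof.* The local game is a parity game once positions record the largest priority seen, so it is determined. It thus suffices to turn a winning strategy $f$ of either player $P$ in the local game into a winning strategy of $P$ in the straight game.

Player $P$ maintains a *shadow*, which is a finite play of the local game that follows $f$. When the straight game is at $(q_1,C_1,m_1,x_1)$, the shadow ends at $(q_1,x_1)$. Moreover, $m_1$ is the largest priority in the shadow since it last entered $x_1$ from its parent, or since the start if $x_1=x$.

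At a modal instruction, let $E$ be the set of effects of those detours that begin with this modal move and extend the shadow to a play following $f$.

- If $P$ is Eve, she announces $C'=E$.
- If $P$ is Adam, he takes a shortcut in $E\cap C'$ if there is one, and declines otherwise.

In both cases any shortcut taken belongs to $E$, and we extend the shadow by a detour with that effect. All other choices of $P$ follow $f$, and all other moves are copied to the shadow. This preserves the invariant.

Suppose that the play is infinite. The shadow replaces each shortcut by a finite sequence of positions with the same largest priority. Hence the two plays have the same winner, which is $P$. The same holds if the play ends at a literal or because a player cannot move.

Suppose finally that the play ends with a move from $x_1$ to its parent, into state $q'$. If $x_1=x$, then $C_1=C$ and the shadow ends with the same outcome. Otherwise the shadow has just completed a detour of effect $(q',m_1)$. This effect belongs to the set $E$ computed when $x_1$ was entered, and $C_1$ is the contract announced at that moment. If $P$ is Eve then $C_1=E$. If $P$ is Adam then $C_1\cap E=\emptyset$, since he declined. In both cases $P$ wins. ∎

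**Proposition 4.6.** *There are downward formulas $\tau_{b,S,S'}$, for $b\in\mathit{Act}\cup\{*\}$ and $S,S'\subseteq Q$, with the following property. Let $x$ be a node of a tree model with label $b$. Let $S$ be the type of its parent, or $\emptyset$ if $x$ is the root. Then $x$ satisfies $\tau_{b,S,S'}$ iff $S'=\mathrm{tp}(x)$.*

*Proof.* We present the straight game as the evaluation game of an automaton with downward modalities. Its main states are tuples $(q,C,m,b)$, where $b$ is the label of the current node. Announcements and shortcuts are finite disjunctions and conjunctions.

Consider the modal move for an instruction $\langle a\rangle^nq'$ or $[a]^nq'$, after Adam has declined $C'$. Put $s=(q',C',\Omega(q'),a)$. Let $t$ be $\top$ if $(q',m)\in C$, and $\bot$ otherwise. If $b\ne\bar a$, all $a$-successors are children, and the move is $\langle a{\downarrow}\rangle^ns$ or $[a{\downarrow}]^ns$. If $b=\bar a$, the player who picks $n$ successors may first say whether the parent is among them. The move then becomes, respectively,
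$$\langle a{\downarrow}\rangle^ns\vee\big(t\wedge\langle a{\downarrow}\rangle^{n-1}s\big)\qquad\text{or}\qquad[a{\downarrow}]^ns\wedge\big(t\vee[a{\downarrow}]^{n-1}s\big).$$

By (G2) and Lemma 4.5, there is a downward formula $\theta_{b,q,C}$ that holds at a node $x$ of label $b$ iff Eve wins $G(x,q,C)$. By (G3), $q\in\mathrm{tp}(x)$ iff Eve wins $G(x,q,S\times D)$. We may therefore take
$$\tau_{b,S,S'}=\bigwedge_{q\in S'}\theta_{b,q,S\times D}\wedge\bigwedge_{q\notin S'}\neg\theta_{b,q,S\times D}.\qquad∎$$

## 5 Completeness theorems

Let $\mathit{Ori}$ be the formula stating the following conditions on a world.

- It has exactly one colour, and none of its successors has that colour.
- It has at most one edge to a world of the preceding colour. That is, $\neg\langle b{\uparrow}\rangle^2\top$ holds for all $b$, and $\neg(\langle a{\uparrow}\rangle\top\wedge\langle b{\uparrow}\rangle\top)$ holds for $a\neq b$.

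Put $r=\bigwedge_b\neg\langle b{\uparrow}\rangle\top$ and $\mathit{Root}=c_0\wedge r\wedge\Box^*\mathit{Ori}$. The *root rule* is
$$\frac{\mathit{Root}\to\varphi}{\varphi}\qquad\text{provided that }c_0,c_1,c_2\text{ do not occur in }\varphi .$$
The main positive result of the paper is the following.

**Theorem 5.1.** *Let $\varphi$ be a formula without colours. Then $\varphi$ is valid iff $\mathit{Root}\to\varphi$ is derivable in $\mathsf{Koz}$. Hence $\mathsf{Koz}$ with the root rule is sound and complete.*

For completeness, Theorem 2.5 gives a model in which finitely many chosen instances of $\mathit{Conv}$ hold. This model need not be two-way. We rebuild it as a tree model, and show that the instances can be chosen so that the truth of $\varphi$ is preserved.

### 5.1 Soundness

The axioms and rules of $\mathsf{Koz}$ are clearly sound. For the root rule, suppose that $\varphi$ fails at $w_0$ in a two-way model.

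Consider the paths $w_0b_1w_1\cdots b_nw_n$ that never backtrack, meaning that there is no $j$ with $b_{j+1}=\bar b_j$ and $w_{j+1}=w_{j-1}$. They form a tree model, in which a path is labelled by its last action, colours are given by depth, and other letters are read at the last world. For each $b$, the last-world map sends the $b$-successors of a path bijectively onto those of its last world. By Remark 2.3, $\varphi$ fails at the root. Since the root satisfies $\mathit{Root}$, the premiss of the rule is not valid.

### 5.2 A transfer lemma

Fix a finite set of *reserved* letters, which are never bound or substituted for. Fix also a set $\Theta$ of formulas closed under substitution.

**Definition 5.2.** A *rebuilding* consists of a class of pointed models $(M,w_0)$, called *admissible*, and for each of them a model $M'$ with a map $h:M'\to M$. The valuation of $M'$ is the inverse image of that of $M$. Admissibility, the frame of $M'$ and the map $h$ do not depend on the valuation of unreserved letters.

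A statement holds *modulo $\Theta$* if there is a finite $\Theta_0\subseteq\Theta$ such that it holds for every admissible model in which $\Theta_0$ is true everywhere. A formula $\varphi$ *transfers* if, modulo $\Theta$, we have $[\![\varphi]\!]^{M'}=h^{-1}[\![\varphi]\!]^M$.

Finitely many statements that hold modulo $\Theta$ also hold jointly modulo $\Theta$.

**Lemma 5.3.** *Every formula transfers, provided that the following conditions hold.*

- **(T1)** *Each formula $\langle b\rangle^np$ transfers.*
- **(T2)** *For each $\varphi$ there is a finite set $A_\varphi$ of formulas such that, modulo $\Theta$, $[\![\varphi]\!]^{M'}=h^{-1}[\![\alpha]\!]^M$ for some $\alpha\in A_\varphi$.*
- **(T3)** *For each $\chi$, modulo $\Theta$, if $\chi$ holds in $M$ on the image of $h$ then it holds everywhere in $M$.*

*Proof.* Suppose that $\psi$ transfers, as witnessed by $\Theta_0$. Let $p$ be unreserved, and put $F(X)=[\![\psi]\!]^{M'[p\mapsto X]}$. For every formula $\beta$ we have, modulo $\Theta$,
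$$F\big(h^{-1}[\![\beta]\!]^M\big)=h^{-1}[\![\psi[\beta/p]]\!]^M.\tag{1}$$
Indeed, if $\Theta_0[\beta/p]$ holds everywhere in $M$, then $M[p\mapsto[\![\beta]\!]^M]$ is admissible and satisfies $\Theta_0$ everywhere.

We now argue by induction on $\varphi$. Letters and Boolean connectives are immediate. The modal case follows from (T1), equation (1) and the induction hypothesis.

Let $\varphi=\mu p.\psi$, and let $Z=[\![\varphi]\!]^{M'}$, the least fixed point of $F$. We work modulo $\Theta$. We use (T2) for $\varphi$, equation (1) for $\beta=\varphi$ and for each $\beta\in A_\varphi$, and (T3) for each formula $\psi[\alpha/p]\to\alpha$ with $\alpha\in A_\varphi$.

By (1), $h^{-1}[\![\varphi]\!]^M$ is a fixed point of $F$, so it contains $Z$. Conversely, choose $\alpha\in A_\varphi$ with $Z=h^{-1}[\![\alpha]\!]^M$. By (1),
$$h^{-1}[\![\psi[\alpha/p]]\!]^M=F(Z)=Z=h^{-1}[\![\alpha]\!]^M .$$
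By (T3), $\psi[\alpha/p]\to\alpha$ holds everywhere in $M$. Hence $[\![\varphi]\!]^M\subseteq[\![\alpha]\!]^M$, and so $h^{-1}[\![\varphi]\!]^M\subseteq Z$. ∎

### 5.3 Rebuilding a tree

We reserve the colours, and let $\Theta$ consist of all instances of $\mathit{Conv}$. A pointed model $(M,w_0)$ is admissible if $w_0$ satisfies $\mathit{Root}$ and every world is reachable from $w_0$.

In such a model each edge either increases the colour by one or decreases it by one. We call it a *child edge* or a *parent edge* accordingly. Let $M'$ be the tree model of finite paths $w_0b_1w_1\cdots b_nw_n$ along child edges, and let $h$ give the last world of a path.

The map $h$ sends the $b$-children of a path $\pi$ bijectively onto the targets of the child $b$-edges of $h(\pi)$. By Remark 2.3, a downward formula holds at $\pi$ iff it holds at $h(\pi)$.

**Lemma 5.4.** *For every formula $\beta$, the following holds modulo $\Theta$. If there is a child $b$-edge from $v$ to $w$, then $w$ has exactly one parent edge. Its action is $\bar b$, and its target satisfies $\beta$ iff $v$ does.*

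*Proof.* Take the instances of $\mathit{Conv}$ for $c_i\wedge\beta$ and $c_i\wedge\neg\beta$, for all $i$ and all actions. They give $w$ a $\bar b$-successor with the colour of $v$ that agrees with $v$ on $\beta$. This is a parent edge, and by $\mathit{Ori}$ it is the only one. ∎

**Proposition 5.5.** *This rebuilding satisfies (T1), (T2) and (T3).*

*Proof.* **(T1).** The children of $\pi$ and the child edges of $h(\pi)$ contribute equally to the number of $b$-successors satisfying $p$. The root has no parent, and $w_0$ has no parent edge. For any other $\pi$, Lemma 5.4 with $\beta=p$ shows that the parent of $\pi$ and the parent edge of $h(\pi)$ contribute equally.

**(T2).** Take an automaton with a state $q_\varphi$ equivalent to $\varphi$, and the formulas of Proposition 4.6. Let $(\rho_S)_{S\subseteq Q}$ be formulas defining the least solution of
$$X_{S'}=\big(r\wedge\tau_{*,\emptyset,S'}\big)\ \vee\bigvee_{b\in\mathit{Act},\ S\subseteq Q}\big(\tau_{b,S,S'}\wedge\langle\bar b{\uparrow}\rangle X_S\big).$$
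We work modulo $\Theta$, using Lemma 5.4 for each $\rho_S$. We claim that $h(\pi)$ satisfies $\rho_{S'}$ in $M$ iff $S'$ is the type of $\pi$ in $M'$. The proof is by induction on the length of $\pi$.

At the root, $r$ holds and there is no parent edge. The equation reduces to $\tau_{*,\emptyset,S'}$, and Proposition 4.6 applies.

Let $\pi=\pi'bw$. Then $r$ fails at $w$. By Lemma 5.4 and the induction hypothesis, $\langle\bar a{\uparrow}\rangle\rho_S$ holds at $w$ iff $a=b$ and $S=\mathrm{tp}(\pi')$. The equation thus reduces to $\tau_{b,\mathrm{tp}(\pi'),S'}$. This formula is downward, so it holds at $w$ iff it holds at $\pi$, that is, iff $S'=\mathrm{tp}(\pi)$.

This proves the claim, and we take $A_\varphi=\{\bigvee_{S\ni q_\varphi}\rho_S\}$.

**(T3).** Put
$$\gamma=\nu x.\,\chi\wedge\bigwedge_b[b{\downarrow}]x,\qquad\iota=\nu x.\,\gamma\wedge\bigwedge_b[b{\uparrow}]x ,$$
and use Lemma 5.4 for $\iota$. Suppose that $\chi$ holds on the image of $h$. Then $w_0$ satisfies $\gamma$. It also satisfies $\iota$, since it has no parent edge.

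The set $[\![\iota]\!]^M$ is closed under parent edges by definition. Consider a child edge from $v\in[\![\iota]\!]^M$ to $w$. Then $w$ satisfies $\gamma$, and its only parent edge leads to a world satisfying $\iota$. So $w$ satisfies $\iota$. Every world is reachable from $w_0$, so $\iota$ holds everywhere, and so does $\chi$. ∎

*Proof of Theorem 5.1.* It remains to prove completeness. Suppose that $\mathit{Root}\to\varphi$ is not derivable in $\mathsf{Koz}$. By Lemma 5.3 and Proposition 5.5, $\varphi$ transfers, as witnessed by some finite $\Theta_0$.

Since $\mathsf{Koz}$ derives $\Box^*\bigwedge\Theta_0$, the formula $(\mathit{Root}\wedge\Box^*\bigwedge\Theta_0)\to\varphi$ is not derivable in $\mathsf K(\mathit{Gr})$. By Theorem 2.5, it fails at a world $w_0$ of some model. Restricting to the worlds reachable from $w_0$ gives an admissible model $M$, in which $\Theta_0$ holds everywhere and $\varphi$ fails at $w_0$. Hence $\varphi$ fails at the root of the two-way model $M'$. ∎

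### 5.4 Accommodating nominals

In this subsection there is no converse. We reserve a finite set of letters called *nominals*, and add an action $@_i$ for each nominal $i$. A model is *hybrid* if each nominal $i$ holds at exactly one world, and that world is the only $@_i$-successor of every world.

Consider the following axioms, for all nominals $i$ and all actions $b$, including the actions $@_j$:
$$\begin{array}{ll}
(\mathrm H1)\quad\langle@_i\rangle\top\wedge[@_i]\,i, &\qquad(\mathrm H2)\quad i\to(p\leftrightarrow\langle@_i\rangle p),\\[2pt]
(\mathrm H3)\quad\langle@_i\rangle p\to[b]\langle@_i\rangle p, &\qquad(\mathrm H4)\quad\neg\langle b\rangle^2\,i .
\end{array}$$

**Theorem 5.6.** *A formula holds everywhere in all hybrid models iff it is derivable in $\mathsf K(\mathit{Gr}\cup\{\mathrm H1,\dots,\mathrm H4\})$. In the language where all thresholds are $1$, the same holds without (H4).*

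*Proof.* Soundness is immediate. Let $\Theta$ be the set of instances of the four axioms.

Consider a model in which every world is reachable from $w_0$. Suppose that (H1), and the instances of (H2) and (H3) for $\beta$ and $\neg\beta$, hold everywhere. Then

$$\text{all worlds satisfying the nominal } i \text{ agree on }\beta.\tag{2}$$

Indeed, $w_0$ has an $@_i$-successor, which satisfies some $\beta'\in\{\beta,\neg\beta\}$. By (H3), $\langle@_i\rangle\beta'$ holds everywhere. By (H2), $\beta'$ holds wherever $i$ does.

Call $(M,w_0)$ admissible if every world is reachable from $w_0$, and the following hold everywhere: (H1), (H4), and the instances of (H2) and (H3) for nominals and their negations. Call a world *named* if it satisfies a nominal. By (2), sharing a nominal is an equivalence relation on named worlds.

Choose a representative in each class. Let $g$ send each named world to its representative and fix all other worlds. Let $M'$ have the image of $g$ as its set of worlds, with $R'_b(v)=g(R_b(v))$, and let $h$ be the inclusion. By (H1), $M'$ is a hybrid model. By (H4), $g$ is injective on each set $R_b(v)$.

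By (2), for each $\beta$, the worlds $v$ and $g(v)$ agree on $\beta$ modulo $\Theta$. This gives (T3). Together with the injectivity of $g$ on successors, it also gives (T1).

For (T2), take an automaton for $\varphi$. Let $S$ be any function from nominals to sets of states. Modify the automaton so that the play stops at every named world. If it stops in state $q$, Eve wins iff $q\in S(i)$, where $i$ is the first nominal true at that world. By (G2), the modified automaton gives a formula $\alpha_S$. Let $A_\varphi$ be the finite set of these formulas.

Now let $S(i)$ be the type in $M'$ of the world named $i$. Via $g$, the modified game on $M$ is the original game on $M'$, stopped at the first named world and awarded to the true winner there. By (G3), $[\![\varphi]\!]^{M'}=h^{-1}[\![\alpha_S]\!]^M$.

By Lemma 5.3, every formula transfers. Suppose that $\varphi$ is not derivable. Choose a finite $\Theta_0\subseteq\Theta$ that ensures admissibility of reachable models, the transfer of $\varphi$, and (2) for $\varphi$. As in the proof of Theorem 5.1, Theorem 2.5 gives an admissible model in which $\Theta_0$ holds everywhere and $\varphi$ fails at $w_0$. Then $\varphi$ fails at $g(w_0)$ in the hybrid model $M'$.

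When all thresholds are $1$, we drop (H4). Injectivity of $g$ is not needed, since merging successors with the same outcome changes neither a modality of threshold $1$ nor the winner of the game. All formulas constructed have thresholds $1$, and we use the second part of Theorem 2.5. ∎

## 6 Incompleteness of Kozen's system

We return to two-way models, and show that finitely many axioms cannot replace the root rule. For $k\geq1$, let $\mathit{Val}_k$ be the set of valid formulas that have no fixed points or have all thresholds at most $k$.

**Theorem 6.1.** *For every $k\ge1$, there is a valid formula $\mathit{Ends}_k$ that is not derivable in $\mathsf K(\mathit{Val}_k)$. In particular, $\mathsf{Koz}$ is incomplete, and so is its extension by any finite set of valid schemes.*

The second sentence follows from the first, since $\mathit{Val}_k$ contains $\mathit{Gr}$, $\mathit{Conv}$ and, for large $k$, any given finite set of valid formulas. The set $\mathit{Val}_1$ already contains every validity of the two-way μ-calculus without counting. The failure is therefore due to the combination of the two features.

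### 6.1 A line has at most two ends

Fix an action $a$ and letters $e_1,e_2,e_3$. Put $e=e_1\vee e_2\vee e_3$ and $\blacklozenge^n\varphi=\langle a\rangle^n\varphi\vee\langle\bar a\rangle^n\varphi$. Let $\mathit{Line}_k$ be the conjunction of
$$[a]\bot\vee[\bar a]\bot,\qquad\neg\blacklozenge^{2k+1}\top,\qquad e\to\neg\blacklozenge^{k+1}\top,$$
$$\bigwedge_{i\neq j}\neg(e_i\wedge e_j),\qquad\bigwedge_i\mu x.\,(e_i\vee\blacklozenge^kx).$$
We set $\mathit{Ends}_k=\Box^*\mathit{Line}_k\to e$. The case $k=1$ corresponds to Example 1.1.

**Proposition 6.2.** *$\mathit{Ends}_k$ is valid.*

*Proof.* Suppose that $w$ satisfies $\Box^*\mathit{Line}_k\wedge\neg e$, and consider only worlds reachable from $w$. Let $N(v)=R_a(v)\cup R_{\bar a}(v)$, which defines a symmetric relation. One of these two sets is empty, so $\blacklozenge^n$ counts elements of $N(v)$.

Let $r_i(v)$ be the ordinal stage at which $v$ enters $\mu x.(e_i\vee\blacklozenge^kx)$. If $v$ does not satisfy $e_i$, choose a set $L_i(v)\subseteq N(v)$ of $k$ worlds with smaller $r_i$.

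Fix $i\ne j$. We prove by induction on $r_i(v)$ that $L_i(v)\cap L_j(v)=\emptyset$ whenever $v$ does not satisfy $e$. Suppose that $u$ belongs to both sets. Then $v\in N(u)$. Comparing stages shows that $v$ belongs to neither $L_i(u)$ nor $L_j(u)$, when these are defined.

- If $u$ satisfies $e$, it still falsifies $e_i$ or $e_j$. So one of these two sets is defined, and $|N(u)|\ge k+1$.
- Otherwise both sets are defined, and they are disjoint by induction. So $|N(u)|\ge2k+1$.

Both cases contradict $\mathit{Line}_k$. Hence $L_1(w),L_2(w),L_3(w)$ are pairwise disjoint and $|N(w)|\ge3k>2k$, a contradiction. ∎

### 6.2 A tripod is almost a line

The *tripod* $T_\ell$ is the undirected tree with a centre $o$ and three legs of length $\ell$. We write $(i,t)$ for the node at distance $t$ from $o$ on leg $i$, so that $(i,0)=o$. The *direction* of $(i,t)$ is $a$ if $t$ is even, and $\bar a$ if $t$ is odd. The letter $e_i$ holds only at the leaf $(i,\ell)$, and all other letters are false everywhere.

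We count the neighbours of a node $v$ in a set $X$ in a non-standard way:
$$\#_v(X)=\begin{cases}0&\text{if no neighbour of }v\text{ is in }X,\\2k&\text{if }v\text{ is not a leaf and all its neighbours are in }X,\\k&\text{otherwise.}\end{cases}$$
Let $\langle b\rangle^nX$ hold at $v$ iff $b$ is the direction of $v$ and $\#_v(X)\ge n$. These operations are monotone. Every formula $\varphi$ thus has a value $\|\varphi\|\subseteq T_\ell$, with $\mu$ interpreted as the least fixed point.

**Lemma 6.3.** *We have $o\notin\|\mathit{Ends}_k\|$.*

*Proof.* The first four conjuncts of $\mathit{Line}_k$ hold everywhere by inspection. The operation $\blacklozenge^k$ asks for one neighbour in its argument, so the last conjunct holds everywhere because $T_\ell$ is connected. Finally, $e$ fails at $o$. ∎

This semantics can be expressed without counting. View $T_\ell$ as a model with one symmetric relation, with modalities $\Diamond$ and $\Box$, and with two new letters $\mathit{even}$ and $\mathit{leaf}$. Define a translation by
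$$(\langle a\rangle^n\psi)^\circ=\begin{cases}\mathit{even}\wedge\Diamond\psi^\circ&\text{if }n\le k,\\\mathit{even}\wedge\neg\mathit{leaf}\wedge\Box\psi^\circ&\text{if }k<n\le2k,\\\bot&\text{if }n>2k.\end{cases}$$
For $\bar a$ we use $\neg\mathit{even}$, and diamonds of other actions become $\bot$. The translation commutes with the other connectives. Then $\|\varphi\|$ is the ordinary value of $\varphi^\circ$, and $\varphi^\circ$ does not depend on $\ell$.

### 6.3 The centre is invisible

Fix an automaton over $\Diamond$ and $\Box$, with set of states $Q$, one of which tests the letter $\mathit{even}$. A node of $T_\ell$ is *flat* if all its neighbours have the same type.

**Lemma 6.4.** *Let $Z$ be a set of pairs of nodes. Suppose that each $(x,y)\in Z$ satisfies one of the following conditions:*

1. *$\mathrm{tp}(x)=\mathrm{tp}(y)$;*
2. *$x$ and $y$ satisfy the same letters, every neighbour of $x$ is $Z$-related to a neighbour of $y$, and conversely.*

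*Then $\mathrm{tp}(x)=\mathrm{tp}(y)$ for all $(x,y)\in Z$.*

*Proof.* Suppose, by symmetry, that Eve wins from $(q,x)$ and Adam wins from $(q,y)$. We run two plays with the same sequence of states, keeping their nodes related by $Z$. Eve follows her winning strategy in the first play, and her choices are copied to the second. Adam follows his winning strategy in the second play, and his choices are copied to the first.

The two current positions always have different winners. So condition 1 fails, condition 2 holds, and the next move can be copied. The plays cannot reach a literal, because the two nodes satisfy the same letters. Nor can a player be stuck, since each chooses in a play that he or she is winning. So both plays are infinite, with the same priorities and different winners. This is impossible. ∎

**Proposition 6.5.** *If $\ell\ge2^{|Q|+1}+2$, then the centre of $T_\ell$ is flat.*

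*Proof.* We first find a flat node on each leg. Fix a leg, and write $t$ for its node at distance $t$ from $o$.

Suppose that $1\le s<t\le\ell-1$ and $\mathrm{tp}(s)=\mathrm{tp}(t)$. Then $s$ and $t$ have the same parity. The reflection $\{(u,s+t-u):s\le u\le t\}$ satisfies the hypothesis of Lemma 6.4: its two extreme pairs satisfy condition 1, and the others satisfy condition 2. Hence $\mathrm{tp}(s+1)=\mathrm{tp}(t-1)$.

There are at most $2^{|Q|}$ types, so three nodes $s<t<u$ in $\{1,\dots,\ell-1\}$ have the same type. Applying the previous observation to the pairs $(s,t)$, $(s,u)$ and $(t,u)$ gives
$$\mathrm{tp}(t-1)=\mathrm{tp}(s+1)=\mathrm{tp}(u-1)=\mathrm{tp}(t+1).$$
So $t$ is flat.

Choose such a flat node $(i,t_i)$ on each leg, and let $B=\{(i,t):1\le i\le 3,\ 0\le t\le t_i\}$. Let $Z$ be the set of pairs $(x,y)$ having a common neighbour $m\in B$. We check the hypothesis of Lemma 6.4.

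If $m$ is one of the three chosen flat nodes, condition 1 holds. Otherwise $x,y\in B$. They are not leaves and have the same parity, so they satisfy the same letters. Any neighbour $x'$ of $x$ is matched by the neighbour $m$ of $y$, because $x'$ and $m$ have the common neighbour $x\in B$. The converse is symmetric, so condition 2 holds.

Any two neighbours of $o$ form a pair in $Z$, so they have the same type. ∎

### 6.4 Proof of Theorem 6.1

Suppose that $\mathit{Ends}_k$ has a derivation in $\mathsf K(\mathit{Val}_k)$. Consider the axioms $\theta\sigma$ used in it, where $\sigma$ is a substitution and $\theta\in\mathit{Val}_k$ has no fixed points. Let $\Delta$ be the finite set of formulas $\theta'\sigma$, for $\theta'$ a subformula of such a $\theta$.

Take an automaton with a state equivalent to $\chi^\circ$ for each $\chi\in\Delta$, and a state testing $\mathit{even}$. Choose $\ell$ as in Proposition 6.5. Then

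$$\text{for each }\chi\in\Delta,\text{ the set }\|\chi\|\text{ contains all the neighbours of }o\text{ or none.}\tag{3}$$

We show that every formula of the derivation has value $T_\ell$. The three rules preserve this property, and the prefixed-point axioms have it, because $\mu$ denotes a least fixed point. It remains to consider an axiom $\theta\sigma$ with $\theta\in\mathit{Val}_k$.

For a subtree $P$ of $T_\ell$, define a two-way model $P^{(k)}$ on $P\times\{1,\dots,k\}$. There is a $b$-edge from $(v,j)$ to $(u,j')$ iff $u$ and $v$ are adjacent and $b$ is the direction of $v$. A letter $p$ holds at $(v,j)$ iff $v\in\|\sigma(p)\|$.

*Case 1: all thresholds of $\theta$ are at most $k$.* Take $P=T_\ell$. For $n\le k$, the world $(v,j)$ has at least $n$ successors above a set $X$ iff $v$ has a neighbour in $X$. This holds iff $\#_v(X)\ge n$. By Remark 2.3, $\theta$ holds at $(v,j)$ iff $v\in\|\theta\sigma\|$. Since $\theta$ is valid, $\|\theta\sigma\|=T_\ell$.

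*Case 2: $\theta$ has no fixed points.* Given a node $v$, let $P$ be a path consisting of two legs and containing $v$. We claim that a subformula $\theta'$ of $\theta$ holds at $(u,j)$ in $P^{(k)}$ iff $u\in\|\theta'\sigma\|$.

The proof is by induction on $\theta'$, and only the modal step needs checking. The number of successors of $(u,j)$ above a set $X$ is $k$ times the number of neighbours of $u$ in $P\cap X$. For $u\ne o$, this is $\#_u(X)$ for every $X$. For $u=o$ and $X=\|\theta'\sigma\|$, it is $\#_o(X)$ by (3). This proves the claim. Since $\theta$ is valid, $v\in\|\theta\sigma\|$.

Hence $\|\mathit{Ends}_k\|=T_\ell$, which contradicts Lemma 6.3. Together with Proposition 6.2, this proves the theorem. ∎

**Remark 6.6.** The formula $\mathit{Ends}_1$ has thresholds at most $3$, and its fixed points express plain reachability. It therefore belongs to converse PDL with counting. The usual axioms for iteration are derivable in $\mathsf{Koz}$, so adding them to the fixed-point-free validities does not axiomatise that logic either.

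## 7 Conclusion

We have axiomatised the two maximal decidable enriched μ-calculi that have counting. With nominals, Kozen's rules suffice. With converse they do not, and no finite set of valid schemes makes up for it. A single rule that orients the model does, because it makes the shortcuts of bouncing threads available as invariants.

Our proof that finitely many schemes are not enough uses larger and larger thresholds. We do not know whether, for a fixed bound on thresholds, finitely many schemes can replace the root rule. We have also not estimated the length of the derivations given by Theorems 5.1 and 5.6. Finally, it would be interesting to extend the cyclic calculi of [1, 16] to counting, and to see how they prove $\mathit{Ends}_k$.

## A Appendix: from one action to several

We derive the first statement of Theorem 2.5 from its version for a single action, whose modalities we write $\Diamond^n$.

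Let $\varphi$ be one-way valid. Take a fresh letter $d_b$ for each action, and obtain $\varphi^\dagger$ by recursively replacing $\langle b\rangle^n\psi$ with $\Diamond^n(d_b\wedge\psi)$. Any model with one relation $R$ induces a model for $\mathit{Act}$, in which $R_b$ consists of the $R$-edges ending in $d_b$. Hence $\varphi^\dagger$ is true in all models with one relation, and it is derivable by [12].

Let $A$ be the Lindenbaum algebra of $\mathsf K(\mathit{Gr})$, and let $B=A^{\mathit{Act}}$. For $x\in B$, let $\Diamond^nx$ be the constant tuple with value
$$\bigvee_{\sum_bn_b=n}\ \bigwedge_b\langle b\rangle^{n_b}x_b .$$
By induction, each single-action formula acts on $B$ as a tuple of formulas. Fixed points are interpreted by Bekić's formulas for simultaneous least solutions [3], and Park's rule makes these the least prefixed points in $B$.

The fixed-point-free single-action validities hold in $B$. To see this, associate with a model on $W$ the single-action model on $W\times\mathit{Act}$ that has an edge from $(v,c)$ to $(u,b)$ iff $vR_bu$. The $c$-component of the translation of a formula describes its truth at $(v,c)$. So each component of the translation of a fixed-point-free validity lies in $\mathit{Gr}$. It follows that $B$ validates the single-action system, and $\varphi^\dagger$ has value $1$ in $B$.

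Interpret $d_b$ by the tuple that is $1$ at $b$ and $0$ elsewhere, and the other letters by constant tuples. By induction, $\psi^\dagger$ evaluates to the constant tuple with value $\psi$. The modal step is immediate. For $\mu p.\psi$, the constant tuple with value $\mu p.\psi$ is a prefixed point. If $x\in B$ is any prefixed point and $y=\bigwedge_bx_b$, monotonicity gives $\psi[y/p]\le x_b$ for every $b$. Hence $\psi[y/p]\le y$, and so $\mu p.\psi\le y$. The constant tuple is therefore the least prefixed point.

Thus $\varphi$ has value $1$ in $A$, which means that it is derivable in $\mathsf K(\mathit{Gr})$. ∎
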